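# The sharp exponent 3/2 for the distribution of values in the quadratic assignment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Stephen proved that in every quadratic assignment problem of size $n$, an $\Omega(n^{-2})$ fraction of the permutations achieve $\Omega(n^{-2})$ times the optimal advantage over the average. We improve the ratio to $\Omega(n^{-3/2})$ for the same order of fraction, and show that both exponents are optimal. More generally, the worst-case ratio achieved with probability $e^{-L}$ is $\Theta(\sqrt L\,n^{-3/2})$ for $7\log n\le L\le n^{1-\varepsilon}$. We also find the optimal exponents for tensors of every rank and for the symmetric and pure cases.

## 1. Introduction

A function $f:S_n\to\mathbb R$, $n\ge4$, is *quadratic of rank at most $r$* if

$$f(\sigma)=\sum_{\nu=1}^r\sum_{i,j=1}^n (A_\nu)_{ij}(B_\nu)_{\sigma(i)\sigma(j)}$$

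for real matrices $A_\nu,B_\nu$. The case $r=1$, with matrices $A$ and $B$, is the quadratic assignment problem (QAP). Unrestricted $r$ gives the generalized problem defined by an arbitrary four-dimensional array.

For nonconstant $f$ and uniformly random $\sigma$, put

$$F=f-\mathbb Ef,\qquad M=\max F,\qquad P_f(\gamma)=\mathbb P\bigl(F(\sigma)\ge\gamma M\bigr).$$

### Previous results

Barvinok and Stephen [1, Theorem 5.1] proved that, for $3\le k\le n-5$ and $0<t<1$,

$$P_f(tb)\ge\frac{(1-t)b}{5\,k!},\qquad b=\frac{k-2}{n^2-nk+k-2}.$$

This gives a ratio of order $n^{-2}$ with probability $\Omega(n^{-2})$. It gives the ratio $n^{-1-\varepsilon}$ with probability $\exp(-n^{1-\varepsilon+o(1)})$.

They call a QAP *pure* if $A$ has constant row sums, column sums and diagonal. For pure and for symmetric QAPs, their ratio at inverse-polynomial probability is also $n^{-2+o(1)}$. To my knowledge these are the best previous lower bounds on $P_f$ for these classes.

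Related work controls other quantities. Barvinok [2] proved a general inequality that gives $\|F\|_\infty\le n\|F\|_2$ for a QAP. This produces values of $|F|$ of order $M/n$, but they may be negative, and Theorem 4 below shows that the one-sided analogue is false. Bollobás and Scott [3] bound the extreme values of $F$. Zou, Xu, Ding and Han [4] bound its tails from above.

### New results

Throughout, $c$ and $C$ denote positive absolute constants unless stated otherwise. Let

$$\gamma_r(k)=\sqrt{\frac{k}{rn^3}}+\frac{k}{n^2}.$$

**Theorem 1.** If $f$ has rank at most $r$ and $2\le k\le n$ is an integer, then
$$P_f\bigl(c\,\gamma_r(k)\bigr)\ge c\,n^{-k}.$$
In particular, every QAP satisfies $P_f(cn^{-3/2})\ge cn^{-2}$.

**Theorem 2.** For every $r$ and $\varepsilon>0$ there is $c_{r,\varepsilon}>0$ such that, for all sufficiently large $n$ and all $f$ of rank at most $r$,
$$P_f\bigl(c_{r,\varepsilon}\sqrt L\,n^{-3/2}\bigr)\ge e^{-L}\qquad\text{whenever } 7\log n\le L\le n^{1-\varepsilon}.$$

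**Theorem 3.**

(a) Every pure QAP satisfies $P_f(c/n)\ge cn^{-2}$.

(b) Every QAP with $A$ symmetric satisfies $P_f\bigl(c/(n\log^2n)\bigr)\ge cn^{-5}$.

**Theorem 4 (sharpness).** Let $n$ be large and $1\le L\le cn$.

(a) For every $r$, some $f$ of rank at most $r$ has $P_f(C\gamma_r(L))<e^{-L}$.

(b) Some QAP has $\mathbb P(F>0)=1/(n(n-1))$.

(c) Some QAP with $A$ and $B$ symmetric has $P_f(4/n)\le e^{-cn}$.

(d) For even $n$, some pure QAP has $P_f(CL/n)<e^{-L}$.

Theorems 2 and 4(a) determine the worst-case ratio for the QAP up to a constant factor in the stated range. For example, for $0<\varepsilon<1/2$ the ratio $n^{-1-\varepsilon}$ has worst-case probability $\exp(-\Theta(n^{1-2\varepsilon}))$.

At probability $n^{-a}$, for fixed $a\ge7$, the ratios compare as follows.

| Class | Guarantee in [1] | True worst case |
|---|---|---|
| QAP | $n^{-2+o(1)}$ | $\Theta(n^{-3/2}\sqrt{\log n})$ |
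| Symmetric QAP; pure QAP ($n$ even) | $n^{-2+o(1)}$ | $n^{-1+o(1)}$ |
| Rank at most $r\le n$ | $n^{-2+o(1)}$ | $r^{-1/2}n^{-3/2+o(1)}$ |

For unrestricted rank, the exponent 2 of [1] cannot be improved. Logarithmic gaps remain in Theorem 3, for growing $r$, and for $L=n^{1-o(1)}$.

**Method.** The proof in [1] averages $F$ over conjugation, which forgets the rank. We show instead that a light upper tail forces the whole matrix of second differences of $F$ to be small in a truncated Frobenius norm. This matrix has rank at most $2r$, so its diagonal is small too. The diagonal in turn controls $M$.

We use the central projection of [1], and Lemma 5 is a localized version of their idea of forcing fixed points. Random disjoint transpositions are a standard device, used for example in [3].

## 2. Normalization

We may assume that $n$ is large, since bounded $n$ is covered in Theorems 1 and 3 by decreasing $c$. Translating $f$ permutes the rows and columns of each $A_\nu$ simultaneously. So we may assume $F(e)=M$, where $e$ is the identity. Norms of functions are taken with respect to the uniform probability measure, and $X\lesssim Y$ means $X\le CY$.

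Let $\phi(\sigma)$ and $\psi(\sigma)$ count the fixed points and 2-cycles of $\sigma$. By [1, Proposition 7.5] and linearity, the central projection has the form

$$\widetilde F(\sigma):=\mathbb E_\pi F(\pi\sigma\pi^{-1})=b_0+b_1\phi+b_2\binom\phi2+b_3\psi .$$

**Lemma 1.** We have $F(e)=b_2\binom n2+O(n\|F\|_1)$ and $\|F\|_\infty\lesssim n^2\|F\|_1$.

*Proof.* Each of the events $(\phi,\psi)=(0,0),(1,0),(2,0),(0,1)$ has probability at least $c$. Since $\|\widetilde F\|_1\le\|F\|_1$, every $|b_i|$ is $O(\|F\|_1)$. Evaluating at $e$ gives the first claim. Applying the same argument to all translates of $F$ gives the second. ∎

In Sections 3–6 we assume

$$\delta:=\mathbb P(F\ge1)\le c_0n^{-2},$$

where $c_0$ is a sufficiently small absolute constant. Implied constants never depend on $c_0$. We have $\|F\|_1=2\mathbb EF^+\le2+2\delta M\le 2+Cc_0\|F\|_1$, and therefore

$$\|F\|_1\le4,\qquad \|F\|_\infty\lesssim n^2. \tag{1}$$

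Each lower bound will be proved in the form "$\delta\le\delta_0$ implies $M\le M_0$". Rescaling $f$ so that $M=2M_0$ then gives $P_f(1/(2M_0))>\delta_0$. We often use the pointwise bound $F\le1+M\mathbf 1_{F\ge1}$.

## 3. A light upper tail forces small second differences

A *cell* is a pair $(i,p)\in[n]^2$. We identify $\sigma$ with its set of cells $(i,\sigma(i))$. Two cells are *compatible* if they differ in both coordinates. A *matching* is a set of pairwise compatible cells.

A *switch* is a tuple $s=(i,i';p,p')$ with $i\ne i'$ and $p\ne p'$. Its cell is $(i,p)$. It has two positions:

- *on*: $i\mapsto p$ and $i'\mapsto p'$;
- *off*: $i\mapsto p'$ and $i'\mapsto p$.

Two switches are *disjoint* if their domains are disjoint and their ranges are disjoint.

Fix some pairwise disjoint switches and the rest of the permutation. Then $F$ is a polynomial of degree at most two in the positions of the switches. Its mixed difference in $s$ and $s'=(j,j';q,q')$ is

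$$D(s,s')=\sum_\nu\Bigl(A_\nu[ii',jj']\,B_\nu[pp',qq']+A_\nu[jj',ii']\,B_\nu[qq',pp']\Bigr), \tag{2}$$

where $A[ii',jj']=A_{ij}-A_{i'j}-A_{ij'}+A_{i'j'}$. In particular, $D(s,s')$ does not depend on the rest of the permutation.

Let $N=\lfloor n/2\rfloor$. Let $s_1,\dots,s_N$ be a uniformly random sequence of disjoint switches, with cells $\alpha_1,\dots,\alpha_N$. Each $\epsilon\in\{\pm1\}^N$ specifies their positions, with $+1$ meaning on, and hence specifies a permutation. For fixed $\epsilon$ this permutation is uniform. Let $g(\epsilon)$ be the value of $F$ there, and put

$$D_{ab}=D(s_a,s_b),\qquad Y=\Bigl(\sum_{a\ne b}D_{ab}^2\Bigr)^{1/2}.$$

The coefficient of $\epsilon_a\epsilon_b$ in $g$ is $D_{ab}/4$. Bonami's inequality $\|g\|_4\le3\|g\|_2$ for polynomials of degree two [5, Chapter 9], together with Hölder's inequality, gives $\|g\|_2\le9\|g\|_1$. Hence

$$Y\lesssim\|g\|_1,\qquad \mathbb EY\lesssim1. \tag{3}$$

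We will use the following elementary fact.

> $(*)$ Given any two of the switches, one further cell $\alpha_c$ takes any prescribed value with probability $O(n^{-2})$. Two further cells take prescribed values with probability $O(n^{-4})$.

For compatible cells define
$$z(\alpha,\beta)=\mathbb E\bigl[|D_{12}|\ \big|\ \alpha_1=\alpha,\ \alpha_2=\beta\bigr],$$
and put $z=0$ otherwise. The function $z$ is symmetric. For a function $\xi\ge0$ on pairs of cells, write $\xi_{ab}=\xi(\alpha_a,\alpha_b)$. With unmarked sums running over ordered pairs of cells,

$$\mathbb E\sum_{a\ne b}|D_{ab}|\xi_{ab}\asymp n^{-2}\sum z\xi. \tag{4}$$

**Lemma 2.** Suppose that $0\le\xi\le\theta$, that all row and column sums of $\xi^2$ are at most $n\theta^2$, and that $\sum\xi^2\le n^2\theta^2$. Then $\sum z\xi\lesssim n^2\theta$.

*Proof.* Let $S=\sum_{a\ne b}\xi_{ab}^2$. By $(*)$, $\mathbb E[S\mid s_a,s_b]\le C\theta^2$ for all $a\neq b$. So the event $\mathcal E=\{S\le2C\theta^2\}$ has probability at least $1/2$ given $s_a,s_b$. The quantity $|D_{ab}|\xi_{ab}$ depends only on $s_a,s_b$. Therefore

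$$\mathbb E\sum_{a\ne b}|D_{ab}|\xi_{ab}\le2\,\mathbb E\Bigl[\mathbf 1_{\mathcal E}\sum_{a\ne b}|D_{ab}|\xi_{ab}\Bigr]\le 2\,\mathbb E\bigl[\mathbf 1_{\mathcal E}Y\sqrt S\bigr]\lesssim\theta .$$

Now apply (4). ∎

The next lemma removes the restriction on row sums. It is the main estimate, and it does not use the rank.

**Lemma 3.** Let $1\le k\le n$ be real. Suppose that $k\le6$ or $\delta\le e^{-k}n^{-4}$. There is an absolute constant $K\ge1$ such that $\tau=Kn/k$ satisfies

$$\sum\min(z,\tau)^2\le nk\,\tau^2,\qquad \sum z\,\mathbf 1_{z\ge\tau}\lesssim n^2 .$$

*Proof.* **Step 1: biasing the switches.** Let

$$\Psi=\max\Bigl\{\sum_{a<b}D_{ab}y_ay_b:\ y\in[-1,1]^N,\ \sum_a y_a^2\le k\Bigr\}\ \ge 0.$$

We claim that $\mathbb E\Psi\lesssim1$. For $k\le6$ this follows from $\Psi\le kY$.

Otherwise, extend $g$ multilinearly, and let $\delta_g$ be the fraction of $\epsilon$ with $g(\epsilon)\ge1$. For admissible $y$, the value $g(y)$ is the mean of $g$ under the density $\prod_a(1+y_a\epsilon_a)$. This density has second moment $\prod_a(1+y_a^2)\le e^k$. By Cauchy–Schwarz,
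$$g(\pm y)\le1+Me^{k/2}\sqrt{\delta_g}.$$
Since $g(y)+g(-y)=2g(0)+\frac12\sum_{a<b}D_{ab}y_ay_b$, we get
$$\Psi\le4\bigl(1+Me^{k/2}\sqrt{\delta_g}-g(0)\bigr).$$
The claim follows from $\mathbb Eg(0)=0$, $\mathbb E\sqrt{\delta_g}\le\sqrt\delta$ and (1).

**Step 2: a dual estimate.** We show that

$$\sum z\xi\lesssim n^2\quad\text{for every symmetric }\xi\text{ with }0\le\xi\le1\text{ and }\sum\xi^2\le nk. \tag{5}$$

Put $d(\alpha)=n^{-1}\sum_\beta\xi(\alpha,\beta)^2$ and $H=\{\alpha:d(\alpha)>1\}$. Then $\sum_\alpha d(\alpha)\le k$ and $|H|\le k$. Lemma 2 with $\theta=1$ handles the pairs with both cells outside $H$. By symmetry and (4), it remains to show that

$$\mathbb E\sum_a\mathbf 1_{\alpha_a\in H}R_a\lesssim1,\qquad\text{where } R_a=\sum_{b\ne a}|D_{ab}|\xi_{ab}.$$

Let $\mathcal E_a$ be the event that at most $C_1$ of the cells $\alpha_1,\dots,\alpha_N$ lie in $H$ and that $1+\sum_{b\ne a}\xi_{ab}^2\le C_1k$. For a large absolute constant $C_1$, fact $(*)$ and Markov's inequality give $\mathbb P(\mathcal E_a\mid s_a,s_b)\ge1/2$. As in Lemma 2, inserting $\mathbf 1_{\mathcal E_a}$ therefore costs at most a factor 2.

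On $\mathcal E_a$, take $y_a=1$ and $y_b=\xi_{ab}\operatorname{sgn}D_{ab}$ for $b\ne a$. Then $y/\sqrt{C_1}$ is admissible, so

$$R_a\le C_1\Psi+\sum_{b<c,\ b,c\ne a}|D_{bc}|\xi_{ab}\xi_{ac}.$$

At most $C_1$ indices $a$ satisfy both $\alpha_a\in H$ and $\mathcal E_a$. So the first terms contribute at most $C_1^2\,\mathbb E\Psi\lesssim1$.

For the second terms, condition on $s_b,s_c$ and apply $(*)$ to $\alpha_a$. By (4), their contribution is at most a constant times

$$n^{-3}\sum_{\alpha\in H}\sum_{\beta,\beta'}z(\beta,\beta')\,\xi(\alpha,\beta)\xi(\alpha,\beta').$$

For $\alpha\in H$, the function $(\beta,\beta')\mapsto\xi(\alpha,\beta)\xi(\alpha,\beta')$ satisfies the hypotheses of Lemma 2 with $\theta=d(\alpha)>1$. So the last display is $\lesssim n^{-1}\sum_\alpha d(\alpha)\le1$. This proves (5).

**Step 3.** Let $\xi_0=\min(1,z/\tau)$. Suppose that $\sum\xi_0^2>nk$, and scale $\xi_0$ down to $\xi$ with $\sum\xi^2=nk$. Since $z\ge\tau\xi$, we get $\sum z\xi\ge\tau nk=Kn^2$. For large $K$ this contradicts (5).

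Hence $\sum\xi_0^2\le nk$, which is the first assertion. Applying (5) to $\xi_0$ gives the second. ∎

## 4. Proof of Theorem 1

### A matrix of low rank

Take disjoint sets $V,V',V''\subset[n]$, each of size $v=\lfloor n/3\rfloor$. For compatible cells $(i,p),(j,q)\in V^2$, let $w((i,p),(j,q))$ be the average of

$$D\bigl((i,i';p,p'),(j,j';q,q')\bigr)$$

over distinct $i',j'\in V'$ and distinct $p',q'\in V''$. Then $w$ is symmetric in its two cells. Also $|w|\lesssim z$, because these choices form a constant fraction of those defining $z$.

Define a square matrix $W$, indexed by ordered pairs of distinct elements of $V$, by

$$W_{(i,j),(p,q)}=w((i,p),(j,q)).$$

By (2), $W$ has rank at most $2r$. Write $w_{ij}=W_{(i,j),(i,j)}$ for its diagonal entries.

Suppose $i,i',p',j,j',q'$ are distinct, and consider the switches $(i,i';i,p')$ and $(j,j';j,q')$. Turning either one on adds exactly one fixed point, and no 2-cycle uses arcs of both. So the mixed difference of $\widetilde F$ in these switches is $b_2$. Equivalently, $b_2$ is the average of $D$ over all such six-tuples.

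We may therefore choose $V,V',V''$ so that the average of the $w_{ij}$ is at least $b_2$. Fix such a choice. By Lemma 1,

$$M\lesssim n+(\operatorname{tr}W)^+. \tag{6}$$

The next lemma is a weighted, truncated form of the classical fact that matrices close to the identity have high rank (see [6]).

**Lemma 4.** Let $Z$ be a real square matrix of rank at most $R$, where $R\geq1$, and let $0\le h_x\le|Z_{xx}|$. Then
$$\Bigl(\sum_xh_x\Bigr)^2\le4R\sum_{x,y}\min(Z_{xy}^2,\,h_xh_y).$$

*Proof.* Assume $h\neq0$. Sample $x_1,\dots,x_{2R}$ independently, with probabilities proportional to $h_x$. Put $Q_{ab}=Z_{x_ax_b}/\sqrt{h_{x_a}h_{x_b}}$. Then $\operatorname{rank}Q\le R$ and $|Q_{aa}|\ge1$.

Suppose that $m$ off-diagonal entries of $Q$ exceed 1 in absolute value, and replace them by zero. Write the result as $Q_0+Q_1$, its diagonal and off-diagonal parts. Its kernel has dimension at least $R-m$. On this kernel $|Q_1u|=|Q_0u|\ge|u|$, so the squared Frobenius norm of $Q_1$ is at least $R-m$.

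Thus $\sum_{a\ne b}\min(Q_{ab}^2,1)\ge R$ for every sample. Taking expectations proves the lemma. ∎

Under the hypotheses of Lemma 3, apply Lemma 4 to $W$ with $h_x=\min(|W_{xx}|,\tau)$. This gives

$$\sum_x\min(|W_{xx}|,\tau)\lesssim\tau\sqrt{rnk}. \tag{7}$$

It remains to deal with the few large diagonal entries.

### Planting cells

Call a cell $(i,p)\in V^2$ *active* for $\sigma$ if $\sigma^{-1}(p)\in V'$ and $\sigma(i)\in V''$. In that case $\sigma$ contains the switch $(i,\sigma^{-1}(p);p,\sigma(i))$ in the off position.

If $U\subset V^2$ is a matching, the switches of its active cells are disjoint. Let $\sigma^U$ be obtained from $\sigma$ by turning all of them on. We need a counting fact.

> $(**)$ Given a permutation $\pi$ and a matching $S$, at most $n^{|S|}$ permutations $\sigma$ have all cells of $S$ active and $\sigma^S=\pi$. There are none unless $S\subset\pi$.

Indeed, $\sigma$ is determined by $\pi$ and the elements $\sigma^{-1}(p)$ for $(i,p)\in S$.

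Put $\ell(\alpha)=\mathbb E[F(\sigma^{\{\alpha\}})-F(\sigma)]$. Expanding the quadratic polynomial in the active switches and averaging over uniform $\sigma$ gives

$$\mathbb E\bigl[F(\sigma^U)-F(\sigma)\bigr]=\sum_{\alpha\in U}\ell(\alpha)+\kappa\sum_{\{\alpha,\beta\}\subset U}w(\alpha,\beta). \tag{8}$$

Here $\kappa=v^2(v-1)^2/(n)_4\ge c$ is the probability that two given compatible cells are both active, and $(n)_m$ denotes the falling factorial.

Now suppose that $U$ consists of diagonal cells $(i,i)$, which we identify with elements $i\in V$. Then (8) also holds for a uniform *derangement* $\sigma$, with corresponding quantities $\ell'(i)$ and $\kappa'\ge c$. To see this, note that $i,\sigma^{\pm1}(i),j,\sigma^{\pm1}(j)$ are distinct with probability $1-O(1/n)$. Given that they are, the four neighbours of $i$ and $j$ are uniformly distributed, by conjugation invariance.

For a derangement $\sigma$, the fixed points of $\sigma^U$ are exactly the active elements of $U$. There are at least $n!/3$ derangements. So $(**)$ and (1) give

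$$\mathbb E|F(\sigma)|\lesssim1,\qquad\sum_{i\in V}|\ell'(i)|\le 6n\|F\|_1\lesssim n. \tag{9}$$

**Lemma 5.** Let $2\le k\le v$ be an integer, and suppose $\delta\le c_0n^{-k}$. Let $\theta\ge0$ and $m=\#\{x:W_{xx}>\theta\}$. Then
$$M\lesssim n+\frac nk\min(n,m)+\sum_x\min(W_{xx}^+,\theta).$$

*Proof.* Let $T\subset V$ consist of the endpoints of these $m$ pairs, enlarged to size $k$ if necessary. Put $t=k/|T|$, so that $1/n\le t\le1$. Let $U$ be a uniform $k$-subset of $T$, and let $\sigma$ be an independent uniform derangement.

A given $j$-set lies in $U$ with probability at most $t^j$, and never does if $j>k$. So by $(**)$, $\mathbb P(\sigma^U=\pi)\le3(nt)^k/n!$ for every $\pi$. Hence
$$\mathbb EF(\sigma^U)\le1+3M\delta(nt)^k\le1+3c_0t^2M.$$

Each pair from $T$ lies in $U$ with the same probability, which is at least $t^2/2$. By (8) and (9),
$$\sum_{i\ne j\in T}w_{ij}\le Ct^{-2}(1+tn+c_0t^2M)\le C'\Bigl(\frac{n|T|}k+c_0M\Bigr).$$

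All other diagonal entries of $W$ are at most $\theta$. Substitute into (6) and absorb the term containing $c_0M$. ∎

*Proof of Theorem 1.* Replacing $k$ by $\min(k,v)$ changes $\gamma_r(k)$ by at most a constant factor, so assume $k\le v$. Suppose $\delta\le c_0n^{-k}$. Then Lemma 3 applies, since $n^{-k}\le e^{-k}n^{-4}$ for $k>6$.

Use Lemma 5 with $\theta=\tau$. By (7) we have $m\lesssim\sqrt{rnk}$, and so
$$M\lesssim n+\frac nk\sqrt{rnk}\lesssim\sqrt{rn^3/k}.$$
Lemma 5 with $\theta=0$ gives $M\lesssim n^2/k$. Together these give $M\lesssim1/\gamma_r(k)$. ∎

## 5. Proof of Theorem 2

In Lemma 5, each planted cell may cost a factor $n$ in probability. To avoid this loss, we plant cells chosen from a large rectangle.

Put $u(\alpha)=1+|\ell(\alpha)|$ for $\alpha\in V^2$.

**Lemma 6.** Suppose $\delta\le n^{-5}$.

(a) For compatible cells, $\kappa\, w(\alpha,\beta)\le u(\alpha)+u(\beta)$.

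(b) For every $H\subset V^2$, we have $\sum_Hu\lesssim(n+|H|)\log n$.

(c) If $|H|\le n^{1-\eta}$ with $\eta>0$, then $\sum_Hu\le C_\eta n$.

*Proof.* By $(**)$, the law of $\sigma^{\{\alpha,\beta\}}$ has density at most $(n+1)^2$. So $\mathbb EF(\sigma^{\{\alpha,\beta\}})\le1+(n+1)^2\delta M\le2$, and (8) gives (a).

Now let $|H|\le n$ and $X=|\sigma\cap H|$. By $(**)$,
$$|\ell(\alpha)|\le\|F\|_1+n\,\mathbb E\bigl[|F|\mathbf 1_{\alpha\in\sigma}\bigr].$$
Hence $\sum_Hu\le5n+n\,\mathbb E[|F|X]$. By (1), for every positive integer $m\le n$,

$$\mathbb E[|F|X]\le4m+Cn^3\,\mathbb P(X\ge m),\qquad \mathbb P(X\ge m)\le\binom{|H|}m\frac1{(n)_m}\le\frac{(|H|/n)^m}{m!}.$$

Taking $m=\lceil3/\eta\rceil$ proves (c). Taking $m=\lceil\log n\rceil$ proves (b) for $|H|\le n$. A larger set can be split into pieces of size at most $n$. ∎

In the rest of this section, constants may depend on $r$ and $\varepsilon$. Suppose $\delta\le e^{-L}$ and put $k=L/7$. Then
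$$k\ge\log n,\qquad \delta\le e^{-k}n^{-6},\qquad \tau=Kn/k\ge n^\varepsilon.$$
So Lemmas 3 and 6 apply. Let $m(\lambda)=\#\{x:W_{xx}>\lambda\tau\}$.

**Lemma 7.** There is $\lambda_0=\lambda_0(r,\varepsilon)\geq 2$ such that $m(\lambda)\le\lambda^{-2}\sqrt{nk}$ for $\lambda_0\le\lambda\le\log n$.

*Proof.* Suppose that $G=\{x:W_{xx}>\lambda\tau\}$ has more than $\lambda^{-2}\sqrt{nk}$ elements. Implied constants below do not depend on $\lambda$ or $\lambda_0$.

**Step 1: a large positive submatrix.** By Lemma 3, the average of $|W_{xy}|$ over $G\times G$ is at most $C\tau+Cn^2/|G|^2\lesssim\lambda^4\tau$.

Regard the rows $W_x$, $x\in G$, as elements of $L^1(G)$ with the uniform probability measure. Their span has dimension at most $2r$. Auerbach's lemma states that a finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. With such a basis $(\varphi_s)$ we have

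$$W_{xy}=\sum_sa_s(x)\varphi_s(y),\qquad\|\varphi_s\|_1=1,\qquad|a_s(x)|\le\|W_x\|_1 .$$

By Markov's inequality, at least half of the $x\in G$ satisfy both $\|W_x\|_1\le C\lambda^4\tau$ and $\sum_s|\varphi_s(x)|\le8r$. Sort their vectors $a(x)$ into at most $(C\lambda^3)^{2r}$ boxes of side $\lambda\tau/(16r)$. If $x$ and $y$ lie in the same box, then $|W_{xy}-W_{yy}|\le\lambda\tau/2$.

Put $\omega=6r+3$. For large $\lambda_0$, a subset of the fullest box gives a set $G'$ with

$$\lambda^{-\omega}\sqrt{nk}\le|G'|\le\sqrt{nk},\qquad W_{xy}\ge\lambda\tau/2\quad\text{for all }x,y\in G'.$$

**Step 2: a cell with many good partners.** Let $H=\{\alpha:u(\alpha)\ge\kappa\lambda\tau/4\}$. Since $\tau\ge n^\varepsilon$, Lemma 6(c) shows that $H$ has no subset of size $\lfloor n^{1-\varepsilon/2}\rfloor$. So Lemma 6(c) applies to $H$ itself, and $\sum_Hu\lesssim n$.

By Lemma 6(a), whenever $(i,j),(p,q)\in G'$, one of the cells $(i,p)$ and $(j,q)$ lies in $H$. Reversing all pairs of $G'$ if necessary, we may assume that $(i,p)\in H$ in at least half of these cases. With $J_i=\{j:(i,j)\in G'\}$, this says
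$$\sum_{(i,p)\in H}|J_i||J_p|\ge|G'|^2/2.$$
Hence there is $\alpha=(i,p)\in H$ such that the rectangle $\Gamma=J_i\times J_p$ satisfies $|\Gamma|\gtrsim k\lambda^{-2\omega}u(\alpha)$. Every $\beta\in\Gamma$ is compatible with $\alpha$ and has $w(\alpha,\beta)\ge\lambda\tau/2$.

Put $d=\lceil8u(\alpha)/(\kappa\lambda\tau)\rceil$. Then $d\asymp u(\alpha)/(\lambda\tau)$ and $u(\alpha)\lesssim n$. For large $\lambda_0$ it follows that

$$d\lesssim k/\lambda,\qquad|\Gamma|\ge dn\lambda^{-2\omega}. \tag{10}$$

Both sides of $\Gamma$ have size at most $\sqrt{nk}$. So both have size at least $d\lambda^{-2\omega}\sqrt{n/k}\ge2d$.

Let $U$ consist of $\alpha$ and a uniformly random matching of size $d$ in $\Gamma$. A given set of $j\le d$ cells of $\Gamma$ lies in $U$ with probability at most

$$\frac{(d)_j}{(|J_i|)_j\,(|J_p|)_j}\le\Bigl(\frac{4d}{|\Gamma|}\Bigr)^j. \tag{11}$$

Let $\sigma$ be uniform and independent of $U$. We estimate $\mathbb EF(\sigma^U)$ in two ways.

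**Step 3: the planted mean is large.** In (8), the terms involving $\alpha$ contribute at least
$$\kappa d\lambda\tau/2-u(\alpha)\ge3\kappa d\lambda\tau/8.$$

Lemma 2, with $\xi=\mathbf 1_{\Gamma\times\Gamma}$ and $\theta=1+|\Gamma|/n$, gives $\sum_{\Gamma\times\Gamma}z\lesssim n^2+n|\Gamma|$. By Lemma 6(b), (10) and (11), the expected absolute value of the remaining terms of (8) is at most a constant times

$$\frac d{|\Gamma|}(n+|\Gamma|)\log n+\frac{d^2}{|\Gamma|^2}(n^2+n|\Gamma|)\lesssim d\lambda^{4\omega}\log n=o(d\tau).$$

Therefore $\mathbb EF(\sigma^U)\gtrsim\tau\ge n^\varepsilon$.

**Step 4: the planted mean is bounded.** Let $\rho$ be the density of $\sigma^U$ with respect to the uniform measure. Put
$$X(\pi)=|\pi\cap\Gamma|,\qquad Q=4dn/|\Gamma|\le4\lambda^{2\omega},\qquad t=\min(1,Q).$$
By $(**)$ and (11),

$$\rho(\pi)\le\sum_{S\subset\pi}n^{|S|}\,\mathbb P(S\subset U)\le(n+1)\sum_{j\le d}\binom XjQ^j\le(n+1)(4\lambda^{2\omega})^d(1+t)^X.$$

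For uniform $\pi$, the variable $X$ is hypergeometric and $\mathbb E\binom Xj\le(|\Gamma|/n)^j/j!$. Hence
$$\mathbb E(1+t)^{2X}\le\mathbb E(1+3t)^X\le e^{3t|\Gamma|/n}\le e^{12d}.$$
Since $d\lesssim k/\lambda$, for large $\lambda_0$ we obtain
$$\|\rho\|_2\le(n+1)(4e^6\lambda^{2\omega})^d\le(n+1)e^{k/2}.$$
Thus $\mathbb EF(\sigma^U)\le1+M\|\rho\|_2\sqrt\delta\lesssim1$. This contradicts Step 3. ∎

*Proof of Theorem 2.* Put $k'=2\lfloor k/\log n\rfloor$. Then $k'\ge\max(2,k/\log n)$ and $\delta\le e^{-7k}\le c_0n^{-k'}$. Lemma 5, with $k'$ in place of $k$ and $\theta=\tau\log n$, gives

$$M\lesssim n+\frac{n\log n}k\,m(\log n)+\tau\int_0^{\log n}m(\lambda)\,d\lambda .$$

By (7), $\int_0^{\lambda_0}m\le\lambda_0\int_0^1m\lesssim\sqrt{nk}$. Lemma 7 bounds $m(\log n)$ and the rest of the integral. We conclude that
$$M\lesssim\frac nk\sqrt{nk}\lesssim n^{3/2}/\sqrt L.\qquad∎$$

## 6. Proof of Theorem 3

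In this section $r=1$, and $\tau$ denotes a sufficiently large absolute constant.

### (a) The pure case

We show that $\delta\le c_0n^{-2}$ and $\delta M\le1/n$ together imply $M\le C_2n$. Rescaling so that $M=2C_2n$ then forces $\delta\ge cn^{-2}$, which is the claim.

The mean $\mathbb E[F\mid\sigma(i)=p]$ depends on $i$ only through $A_{ii}$ and the $i$th row and column sums of $A$. It is therefore independent of $i$, and averaging over $i$ shows that it is zero. Consequently

$$\mathbb E\bigl[|F|\ \big|\ \sigma(i)=p\bigr]=2\,\mathbb E\bigl[F^+\ \big|\ \sigma(i)=p\bigr]\le2(1+n\delta M)\le4. \tag{12}$$

Given $\alpha_1=(i,p)$, the permutation specified by a fixed $\epsilon$ is uniform either on $\{\sigma(i)=p\}$ or on its complement. So (3) and (12) give $\mathbb E[Y\mid\alpha_1=\alpha]\lesssim1$ for every cell $\alpha$.

Let $\xi=\min(1,z/\tau)$. Suppose that $\sum_\beta\xi(\alpha,\beta)^2>n$ for some $\alpha$. Scale this row down to $\eta$ with $\sum_\beta\eta(\beta)^2=n$. The event $\sum_{a>1}\eta(\alpha_a)^2\le C$ has probability at least $1/2$ given $s_1,s_b$. The argument of Lemma 2 then gives

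$$\tau\le\frac1n\sum_\beta z(\alpha,\beta)\eta(\beta)\asymp\mathbb E\Bigl[\sum_{b>1}|D_{1b}|\eta(\alpha_b)\ \Big|\ \alpha_1=\alpha\Bigr]\lesssim1.$$

This is false for large $\tau$. So all row and column sums of $\xi^2$ are at most $n$.

If $\sum\xi^2>n^2$, then scaling down to equality and applying Lemma 2 gives $\tau n^2\lesssim n^2$, which is again false. Hence $\sum\min(z,\tau)^2\le n^2\tau^2$. By Lemma 4,
$$\sum_{i\ne j}\min(|w_{ij}|,\tau)\lesssim n.$$

Now let $\sigma$ be a uniform derangement, and let $\mathcal A_{ij}$ be the event that $i$ and $j$ are both active. By $(**)$ and (12),

$$\begin{aligned}\kappa'w_{ij}&=\mathbb E\,\mathbf 1_{\mathcal A_{ij}}\bigl[F(\sigma^{\{i,j\}})-F(\sigma^{\{i\}})-F(\sigma^{\{j\}})+F(\sigma)\bigr]\\&\le C+M\,\mathbb P\bigl(\mathcal A_{ij},\ F(\sigma^{\{i,j\}})\ge1\bigr).\end{aligned}$$

On $\mathcal A_{ij}$, the set of fixed points of $\sigma^{\{i,j\}}$ is exactly $\{i,j\}$. So by $(**)$, these probabilities sum over unordered pairs to at most $3n^2\delta\le3c_0$.

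Taking $\tau\ge C/\kappa'$, we get $\sum_{i\ne j}(w_{ij}-\tau)^+\lesssim c_0M$. Now (6) gives $M\lesssim n$. ∎

### (b) The symmetric case

Suppose $\delta\le n^{-5}$. Since $A$ is symmetric, (2) gives

$$W_{(i,j),(p,q)}=W_{(i,j),(q,p)}. \tag{13}$$

Put $h_{ij}=\min(1,|w_{ij}|/\tau)$ for distinct $i,j\in V$, and $h_{ij}=0$ otherwise. We claim that $\sum h_{ij}\lesssim n\log n$.

The rows of $h$ with sum at most 1 contribute at most $n$. Group the other rows into $O(\log n)$ classes, each with row sums in a dyadic interval $(\Delta/2,\Delta]$. It suffices to show that no class has total greater than $n$.

If one does, choose a set $I$ of its rows with total between $n$ and $2n$. Let $h'$ equal $h$ on these rows and zero elsewhere. Then $h'$ has row sums at most $\Delta$ and column sums at most $|I|\le4n/\Delta$. Therefore
$$\xi((i,p),(j,q))=\sqrt{h'_{ij}h'_{qp}}$$
satisfies the hypotheses of Lemma 2 with $\theta=2$. By (13), this gives $\sum_{x,y}|W_{xy}|\sqrt{h'_xh'_y}\lesssim n^2$.

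On the other hand, Lemma 4 with weights $\tau h'_x$ gives
$$\tau^2n^2\le8\tau\sum_{x,y}|W_{xy}|\sqrt{h'_xh'_y}.$$
For large $\tau$ these two bounds are incompatible, which proves the claim.

It follows that the diagonal entries $w_{ij}\le\tau$ have sum at most $Cn\log n$, and that at most $Cn\log n$ diagonal entries exceed $\tau$. By (13) and Lemma 6(a),
$$\kappa w_{ij}=\kappa\,w((i,j),(j,i))\le u(i,j)+u(j,i).$$
By Lemma 6(b), the entries exceeding $\tau$ therefore have sum $O(n\log^2n)$. Now (6) gives $M\lesssim n\log^2n$. ∎

## 7. Proof of Theorem 4

**(a)** Put $m=n-1$. We may assume $r\le m/2$, because $\gamma_{\lfloor m/2\rfloor}(L)\lesssim L/n^2$. Choose disjoint sets $V_1,\dots,V_r\subset\{2,\dots,n\}$, each of size $d=\lfloor m/(2r)\rfloor$. Then $m/4\le rd\le m/2$. Let

$$X(\sigma)=\sum_\nu|\sigma(V_\nu)\cap V_\nu|,\qquad\mu=\frac{rd^2}m,\qquad t=2\sqrt{\mu L}+2L.$$

Let $A_\nu$ and $B_\nu$ have the indicator of $V_\nu$ as their first row, with all other rows zero. Then change two entries by setting $(A_1)_{11}=1$ and $(B_1)_{11}=-\mu-t$. The resulting function is

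$$f(\sigma)=\mathbf 1_{\sigma(1)=1}\,\bigl(X(\sigma)-\mu-t\bigr).$$

Given $\sigma(1)=1$, the variable $X$ has mean $\mu$, so $\mathbb Ef=-t/n$. Since $\mu\le d/2$ and $L\le cn$, we have $M\ge rd-\mu-t\ge m/16$.

Under the same conditioning, the factorial moments satisfy
$$\mathbb E(X)_j\le d^j\,\frac{(rd)_j}{(m)_j}\le\mu^j.$$
So for positive arguments, the moment generating function of $X$ is at most that of a Poisson variable with mean $\mu$. The Poisson Chernoff bound gives

$$\mathbb P(F>t/n)=\frac1n\,\mathbb P\bigl(X>\mu+t\ \big|\ \sigma(1)=1\bigr)\le\frac1n\exp\Bigl(-\frac{t^2}{2\mu+2t/3}\Bigr)<e^{-L}.$$

Finally, $\mu\le n/r$ gives $t/n\lesssim\gamma_r(L)M$.

**(b)** Let $A=B$ have a single nonzero entry, equal to 1, in position $(1,2)$. Then $f$ is the indicator of the event $\sigma(1)=1,\ \sigma(2)=2$.

For the last two parts, let $x\in[-1,1]^n$ have sum zero, and put $S=\sum_jx_jx_{\sigma(j)}$. Exposing the values of $\sigma$ one at a time, Azuma's inequality gives
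$$\mathbb P(|S|\ge t)\le2e^{-ct^2/n}.$$
If $x_1=0$, the same bound holds conditionally on $\sigma(1)=1$.

**(c)** Take $x\in\{0,\pm1\}^n$ with sum zero, with $x_1=0$, and with at most two zero entries. For $j\ge2$ set $A_{1j}=A_{j1}=B_{1j}=B_{j1}=x_j$. Set $A_{11}=1$ and $B_{11}=-n$, and let all other entries be zero.

If $\sigma(1)=1$ then $f=2S-n$, and otherwise $|f|\le2$. The off-diagonal entries of $A$ sum to zero, so $\mathbb Ef=-1$. Hence $M\ge n-3$. For large $n$, the inequality $F\ge4M/n$ therefore forces $\sigma(1)=1$ and $S>n/2$. This has probability at most $e^{-cn}$.

**(d)** Take $x\in\{\pm1\}^n$ with sum zero, and let $A=B=xx^{\mathsf T}$. This QAP is pure, and $f=S^2$. We have $\mathbb Ef=O(n)$, so $M\ge n^2/2$. Thus $F\ge CLM/n$ forces $S^2\ge CLn/2$. For large $C$ this has probability less than $e^{-L}$. ∎
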